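\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\ti}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Confining potentials with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the counting function of a strictly increasing sequence varies
regularly with index at least one, and that for some $\theta<\frac12$ the
sequence has a fixed share of its expected number of points in every interval
$(\la,\la+\la^\theta]$ with large $\la$. We prove that the sequence is the
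spectrum of a Schr\"odinger operator on the line whose potential is continuous
and tends to $+\infty$. In particular, the ordinates of the zeros of the
Riemann zeta function are the eigenvalues of such an operator if and only if
the Riemann hypothesis holds and all the zeros are simple.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real continuous function on $\bR$ that tends to $+\infty$ as
$|x|\to\infty$; we call such potentials \emph{confining}. The operator
\[
    H=-\frac{d^2}{dx^2}+V
\]
is selfadjoint in $L_2(\bR)$, and its spectrum consists of simple eigenvalues
$\la_1<\la_2<\cdots$. Suppose that an infinite sequence is given instead, say
the primes or the ordinates of the zeros of the zeta function; is there a
confining potential with exactly these eigenvalues?

The purpose of this paper is to give a positive answer under assumptions that
concern only the counting function of the sequence. The sequence need not be
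close to the spectrum of any model operator, and its points may cluster
arbitrarily tightly.

The question has a long history in physics. Wu and Sprung~\cite{WS} fitted a
potential numerically to the first several hundred zeta zeros, and
Mussardo~\cite{Mu} found a semiclassical potential for the primes. Any finite
set of levels can be produced exactly by Darboux transformations~\cite{RGC},
but the resulting potentials have continuous spectrum and change with every
new level. Cassettari, Mussardo and Trombettoni~\cite{CMT}, who realized the
first primes optically, point out that no general procedure is known for
infinite sequences. Lagarias~\cite{La} showed that the Morse potential
reproduces the leading asymptotics of the zeta zeros.

The rigorous results that we know are of two kinds. Those of the first kind
are perturbative. McKean and Trubowitz~\cite{MT} and Levitan~\cite{Le} studied
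potentials isospectral to $x^2$, and Chelkak, Kargaev and Korotyaev~\cite{CKK}
characterized the spectral data of $x^2+q$ with $q',xq\in L_2(\bR)$; the
eigenvalues there approach the odd integers. In results of the second kind
only a part of the spectrum is prescribed. Colin de Verdi\`ere~\cite{CdV}
prescribed finitely many eigenvalues of a Laplacian. Hempel, Seco and
Simon~\cite{HSS} prescribed the essential spectrum of a Neumann Laplacian by
means of a chain of weakly coupled rooms, and a bounded part of the discrete
spectrum was added in~\cite{HKP}. Behrndt and Khrabustovskyi~\cite{BK} did the
same for one-dimensional operators with $\delta$-interactions. The
Gelfand--Levitan theory~\cite{Lb,Ma} constructs a potential from a whole
spectral measure, but by itself gives no bound on that potential at infinity.

Our starting point is the solution by Hryniv and Mykytyuk~\cite{HM} of the
half-inverse problem of Hochstadt and Lieberman~\cite{HL}. They observed that
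fixing the potential on a subinterval imposes \emph{linear} conditions on the
spectral measure. Once the eigenvalues are prescribed, these conditions are
equations for the norming constants, and positivity of the solution is the
only obstruction. (The same linearity is used in~\cite{GS}.) We apply this
idea at every energy scale. Eigenvalues of size $L$ are moved into the given
sequence, and the norming constants are chosen so that the potential changes
appreciably only where it is already almost as large as $L$. This puts the
spectrum inside the sequence. The missing points are then supplied one at a
time by attaching new wells, much as rooms are attached in~\cite{HSS}. Each
attachment is itself a half-inverse problem, which we solve by exhibiting
positive norming constants.

Section~\ref{sec:form} contains the statements. In Section~\ref{sec:dep} we
estimate the potential in terms of the spectral data, and in
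Section~\ref{sec:shift} we use these estimates to shift eigenvalues. Wells are
attached in Section~\ref{sec:well}, and the theorems are proved in
Section~\ref{sec:proof}. A counting lemma is deferred to
Appendix~\ref{sec:app}.

\section{Formulation of the main results}\label{sec:form}

For a sequence $\La=(\la_n)$ put $N(\la):=\#\{n\mid\la_n\le\la\}$. We denote by
$\fL$ the set of strictly increasing real sequences tending to $+\infty$ that
have the following two properties:
\begin{itemize}
\item[(A1)] there is $a\ge1$ such that $N(t\la)/N(\la)\to t^a$ as
$\la\to\infty$, for every $t>0$;
\item[(A2)] there are $\theta\in(0,\frac12)$ and $c>0$ such that
$N(\la+\la^\theta)-N(\la)\ge c\la^{\theta-1}N(\la)$ for all large $\la$.
\end{itemize}

\begin{theorem}\label{thm:main}
Every sequence in $\fL$ is the spectrum of an operator $-d^2/dx^2+V$ in
$L_2(\bR)$ with a confining potential $V$.
\end{theorem}

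For instance, every strictly increasing sequence $\la_n=2n+O(n^\gamma)$ with
$\gamma<\frac12$ is such a spectrum. So is the sequence of primes, provided
that $\pi(x+x^\theta)-\pi(x)\ge cx^\theta/\log x$ for some $\theta<\frac12$ and
all large $x$, as is conjectured.

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros of the
Riemann zeta function in the upper half-plane, repeated according to
multiplicity.

\begin{theorem}\label{thm:zeta}
\begin{itemize}
\item[(i)] A confining potential whose $n$-th eigenvalue equals $\gamma_n$ for
all $n$ exists if and only if the Riemann hypothesis holds and all the zeros
are simple.
\item[(ii)] For arbitrary numbers $\varepsilon_n>0$ there is a confining
potential whose $n$-th eigenvalue differs from $\gamma_n$ by less than
$\varepsilon_n$ for all $n$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The range of $\theta$ is optimal, because of the classical restriction
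$\la_{n+1}-\la_n=o(\sqrt{\la_n})$. To see this restriction, note that a
spectral gap of $H$ cannot contain three Dirichlet eigenvalues of an interval
$(0,b)$. Otherwise a combination of the three eigenfunctions with zero
derivative at both ends, extended by zero, would contradict the spectral
theorem. The square roots of these eigenvalues are $\pi n/b+o(1)$, and $b$ is
arbitrary. Hence the positive integers outside the intervals
$(4^k,4^k+2^{k-1})$ do not form a spectrum, although they satisfy (A1), and
(A2) with $\theta=\frac12$. The same restriction shows that a potential for
the primes would imply the unproved estimate $p_{n+1}-p_n=o(\sqrt{p_n})$.
\end{remark}

The potentials that we construct are not even, have infinitely many wells, and
obey no a priori upper bound at $-\infty$. We therefore say nothing about the
shape of the potential proposed in~\cite{WS}. Indices $a<1$ are not treated.
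Since the potential is built from the given sequence,
Theorem~\ref{thm:zeta} is no evidence for the Riemann hypothesis.

\section{Dependence of the potential on the spectral data}\label{sec:dep}

In this section and the next, $H(V,h)$ is the operator $-d^2/dx^2+V$ in
$L_2(0,b)$, $1\le b\le\infty$, with the boundary condition $y'(0)=hy(0)$,
$h\in\bR\cup\{\infty\}$. The potential is real and continuous on the closure
of the interval. If $b<\infty$, we impose $y(b)=0$. If $b=\infty$, we assume
that the operator is bounded below, so that it is in the limit point case. In
both cases the spectrum is to consist of eigenvalues $\mu_1<\mu_2<\cdots$ with
$\sum(1+|\mu_i|)^{-1}<\infty$.

Let $\vf(x,z)$ solve $-y''+Vy=zy$ with initial data $(1,h)$, or $(0,1)$ if
$h=\infty$. The \emph{weights} and the spectral measure are
\[
    r_i:=\|\vf(\cdot,\mu_i)\|^{-2},\qquad\rho:=\sum r_i\delta_{\mu_i}.
\]
We use the following form of the Gelfand--Levitan theorem; see
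\cite{Lb,Ma} and, for the insertion and deletion of eigenvalues, \cite{GT}.

\begin{theorem}\label{thm:GL}
Let $\ti\rho$ be obtained from $\rho$ by changing finitely many $\mu_i$ and
$r_i$, the points remaining distinct and the weights positive. If $b=\infty$,
finitely many atoms may also be inserted or deleted. Then $\ti\rho$ is the
spectral measure of a unique operator $H(\ti V,\ti h)$ on the same interval.
Here $\ti h=h-\int d(\ti\rho-\rho)$ and $\ti V(x)=V(x)+2\frac d{dx}k(x,x)$,
where
\begin{gather}
    k(x,y)+f(x,y)+\int_0^xk(x,s)f(s,y)\,ds=0,\label{eq:GL}\\
    f(x,y):=\int\vf(x,\la)\vf(y,\la)\,d(\ti\rho-\rho)(\la).\notag
\end{gather}
\end{theorem}

The kernel $f$ is degenerate. Thus $\ti V$ depends smoothly on the changed
data, locally uniformly in $x$, and along a smooth path of such data
\begin{equation}\label{eq:dot}
    \dot V(x)=-2\,\frac{d}{dx}\int\vf(x,\la)^2\,d\dot\rho(\la).
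\end{equation}
Infinitely many changes will be made in succession. We then use the standard
fact that if the potentials converge locally uniformly on $[0,\infty)$, the
boundary conditions converge, and the operators are uniformly bounded below,
then the spectral measures converge vaguely to that of the limit.

A continuous function $w\ge1$ is called \emph{tame} if every point $x$ lies in
a subinterval $J_x$ of length $w(x)^{-1/2}$ on which $w\le4w(x)$. A
\emph{tent} is a continuous nonnegative function that is supported on an
interval and linear on both halves of it. All our tame functions will be sums
of a large constant, fixed multiples of powers of $x_\pm:=\max\{\pm x,0\}$,
and possibly a tent at distance at least $1$ from the endpoints. Such a sum is
tame as soon as the constant is large, whatever the tent: one directs $J_x$
away from the top of the tent, except near the endpoints.

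\begin{lemma}\label{lem:global}
Suppose that the data $\mu_i,r_i$ are replaced by $\ti\mu_i,\ti r_i$ for $i$ in
a finite set $I$, and that $|\mu_i|\le L$ for $i\in I$, where $L\ge1$. Put
\[
    D:=\frac1L+\max_{i\in I}\sum_{l\ne i}\frac1{|\mu_l-\mu_i|},\qquad
    \vt:=\max_{i\in I}\Bigl|\log\frac{\ti r_i}{r_i}\Bigr|
        +D\max_{i\in I}|\ti\mu_i-\mu_i|.
\]
Let $w\ge\max\{|V|,L\}$ be tame. There are absolute constants $\vt_0$ and $C$
such that $\vt\le\vt_0$ implies $|\ti V-V|\le C\vt w$.
\end{lemma}

\begin{proof}
Interpolate $\mu_i$ and $\log r_i$ linearly in $t\in[0,1]$, and let $V_t$ be
the corresponding potentials. Along this path the distances $|\mu_l-\mu_i|$,
$i\in I$, change by a factor of at most $2$. We first prove that
\begin{equation}\label{eq:claim}
    |\dot V_t|\le C\vt T\quad\text{on }J
\end{equation}
whenever $T\ge2L$ and $J$ is an interval of length $T^{-1/2}$ on which
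$|V_t|\le T$.

Fix $t$, and let $\psi_l$ be the normalized eigenfunctions. By continuity it
suffices to consider almost every $x\in J$, so we assume that no $\psi_l$
vanishes at $x$. By scaling and the Sobolev inequality,
\begin{equation}\label{eq:ode}
    |u(x)|^2+T^{-1}|u'(x)|^2\le CT^{1/2}\int_J\bigl(|u|^2+T^{-2}|u''-V_tu|^2\bigr).
\end{equation}
This bounds the functionals $u(x)$ and $u'(x)$ in the graph norm, whence
\[
    \sum_l\frac{T^2}{\mu_l^2+T^2}\bigl(\psi_l(x)^2+T^{-1}\psi_l'(x)^2\bigr)
    \le CT^{1/2}.
\]
With $c_l:=|\psi_l(x)\psi_l'(x)|$ we get
\begin{equation}\label{eq:cl}
    \sum_l\frac{T^2c_l}{\mu_l^2+T^2}\le CT.
\end{equation}
Let $\mathcal G(x,y;z)$ be the Green function and
$g(z):=\frac d{dx}\mathcal G(x,x;z)$. The function $u=\mathcal G(x,\cdot\,;iT)$
has $\|u\|^2\le CT^{-3/2}$ and solves the equation on either side of $x$.
Applying \eqref{eq:ode} on the longer part of $J$, we find that $|g(iT)|\le C$.
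Moreover,
\begin{equation}\label{eq:g}
    g(z)-g(iT)=2\sum_l\psi_l(x)\psi'_l(x)
        \Bigl(\frac1{\mu_l-z}-\frac1{\mu_l-iT}\Bigr).
\end{equation}

The function $\vf(x,\cdot)$ is a canonical product of genus zero with real
zeros $\zeta$, and $\vf_z\vf'-\vf\vf_z'=\int_0^x\vf^2$. Therefore
\[
    r_i\bigl|\partial_z(\vf\vf')(x,\mu_i)\bigr|
        \le1+2c_i\sum_\zeta\frac1{|\mu_i-\zeta|}.
\]
Every $\zeta$ is a zero of the Herglotz function $\mathcal G(x,x;\cdot)$, so
$\zeta>\mu_1$ and each gap of the spectrum contains at most one $\zeta$. Hence
the zeros with $|\zeta-\mu_i|\ge1/(8D)$ contribute at most $CD$ to the sum.
There are at most two other zeros. For each of them $g(\zeta)=1$ by the
Wronskian identity, and \eqref{eq:cl}, \eqref{eq:g} give
\[
    \frac{c_i}{|\mu_i-\zeta|}\le C+C\sum_{l\ne i,\ |\mu_l|\le4T}
        \frac{c_l}{|\mu_l-\mu_i|}.
\]
We have $\#I\le CLD$. Also $\sum_{i\in I\setminus\{l\}}|\mu_l-\mu_i|^{-1}\le CD$
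for every $l$, as one sees by comparing $\mu_l$ with the nearest of these
$\mu_i$. Summation over $i\in I$ and \eqref{eq:cl} now yield
\[
    \sum_{i\in I}c_i\le CT,\qquad
    \sum_{i\in I}r_i\bigl|\partial_z(\vf\vf')(x,\mu_i)\bigr|\le CDT,
\]
and \eqref{eq:claim} follows from \eqref{eq:dot}.

We finish with a doubling argument, as in~\cite{PQS}. The function
$v:=\max_t|V_t-V|/w$ is continuous. Suppose that $v\ge1$ somewhere. Then there
is $x$ with $v(x)\ge1$ such that $v\le2v(x)$ within distance $v(x)^{-1/2}$ of
$x$; otherwise we would obtain a convergent sequence along which $v\to\infty$.
Now \eqref{eq:claim} applies with $T=12v(x)w(x)$ on a part of $J_x$ containing
$x$. It gives $v(x)\le C\vt v(x)$, which is impossible for small $\vt$. Thus
$v<1$ everywhere, and we apply \eqref{eq:claim} with $T=8w(x)$.
\end{proof}

The next lemma is an approximate form of the locality on which \cite{HM}
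rests. For $h=\infty$ the factor $1+h^2$ in it is to be replaced by $1$.

\begin{lemma}\label{lem:local}
In the situation of Theorem~\ref{thm:GL}, suppose that $L\ge1$ and
\begin{equation}\label{eq:mom}
    \Bigl|\int g\,d(\ti\rho-\rho)\Bigr|\le\frac{e^{-M}}{1+h^2}\max_{|z|\le5L}|g(z)|
\end{equation}
for all entire $g$. Suppose also that $1\le X\le\min\{b,M/(40\sqrt L)\}$ and
$\int_0^X|V|\le LX$. If $M$ exceeds an absolute constant, then
$|\ti V-V|\le e^{-M/2}$ on $[0,X]$.
\end{lemma}

\begin{proof}
Gronwall's inequality for the vector $(\sqrt L\vf,\vf')$ bounds $|\vf|$ and
$|\vf'|$ by $(L+h^2)^{1/2}e^{6X\sqrt L}$ for $x\le X$, $|z|\le5L$. Hence $f$ and
its first derivatives do not exceed $e^{-2M/3}$ on $[0,X]^2$. We solve
\eqref{eq:GL} by iteration and differentiate it in $x$ and $y$. This bounds $k$
and its first derivatives by $Ce^{-2M/3}$.
\end{proof}

\section{Shifting the eigenvalues}\label{sec:shift}

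Fix $\si,\kappa\in(0,\frac12)$ and put $U_\si(x):=1+x^{1/\si}$. For $\la>0$ let
$\chi$ be a nontrivial real solution of $-y''+Vy=\la y$ that vanishes at $b$,
or is square integrable if $b=\infty$. Set
\[
    \ell(\la):=\frac{\int_0^b\chi^2}{\chi(0)^2+\la^{-1}\chi'(0)^2}.
\]
The function $m:=-\chi(0)/\chi'(0)$ satisfies $m'=\int_0^b\chi^2/\chi'(0)^2$.
Thus the angle $\arctan(\sqrt\la\,m)$ has derivative
$\la^{-1/2}\ell(\la)+O(\la^{-1})$. Consequently, for positive eigenvalues and
uniformly in $h$,
\begin{equation}\label{eq:ell}
    \int_{\mu_i}^{\mu_{i+1}}\Bigl(\frac{\ell(\la)}{\sqrt\la}+O(\la^{-1})\Bigr)d\la=\pi,
    \qquad r_i=\frac1{(1+h^2/\mu_i)\,\ell(\mu_i)}.
\end{equation}
For $h=\infty$ the second formula reads $r_i=\mu_i/\ell(\mu_i)$. Between
neighbouring Dirichlet and Neumann eigenvalues the integral equals $\pi/2$.

We call a potential on a half-line \emph{regular} if
$\ell(\la)=\la^{\si+o(1)}$ as $\la\to\infty$.

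\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] If $V=U_\si$, then $\ell(\la)\asymp\min\{b,\la^\si\}$ for large $\la$,
uniformly in $b\in[1,\infty]$.
\item[(ii)] Let $b=\infty$ and $h=0$ (respectively, $h=\infty$). Then $V$ is
regular if and only if $\mu_{i+1}-\mu_i=\mu_i^{1/2-\si+o(1)}$ and
$r_i=\mu_i^{-\si+o(1)}$ (respectively, $r_i=\mu_i^{1-\si+o(1)}$).
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $e:=\chi'^2+(\la-V)\chi^2$ satisfies $e'=-V'\chi^2$ and
$e(b)\ge0$, so that $\int V'\chi^2\le e(0)$. Let $V(Y)=\la/2$. To the left of $Y$
we have $\chi^2\le2e(0)/\la$, and to the right $V'\ge c\la/Y$. This gives the
upper bound. On $(0,Y')$, $Y':=\min\{b,Y\}$, the quotient $e/(\la-V)$ does not
decrease, so $e\ge e(0)/2$. The lower bound follows from
\[
    \int_0^{Y'}e=2\int_0^{Y'}(\la-V)\chi^2+\chi\chi'\big|_0^{Y'},
\]
since the last term is $O(e(0)/\sqrt\la)$.

(ii) Necessity follows from \eqref{eq:ell}. For sufficiency let $h=0$, so that
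$m=\sum r_i/(\mu_i-\la)$ and $\ell=m'/(m^2+\la^{-1})$. Let the pole nearest to
$\la$ have weight $r$ and lie at distance $d$. Then
\[
    m'=\la^{o(1)}r/d^2,\qquad|m|=r/d+O(\la^{-1/2+o(1)}),\qquad
    r/d\ge\la^{-1/2+o(1)}.
\]
Hence $\ell=\la^{o(1)}/r$. For $h=\infty$ we argue in the same way with
$m_\infty:=-1/m$. Here $\ell=m_\infty'/(1+m_\infty^2/\la)$, and we expand
$m_\infty(\la)-m_\infty(-\la)$ in partial fractions, noting that
$m_\infty(-\la)\sim-\sqrt\la$.
\end{proof}

With a large energy $L$ we associate the numbers
\begin{equation}\label{eq:par}
    \eta:=\kappa\si/4,\qquad\delta:=L^{1/2-\si+\eta},\qquad
    M:=\lfloor L/(100\delta)\rfloor.
\end{equation}
The following rational functions will distribute the changes of the weights.

\begin{lemma}\label{lem:K}
Let $|v_j-\mu-j\delta|\le\delta/\log L$ for $0<|j|\le M$, where $\mu$ and the
\emph{nodes} $v_j$ are real, and put $K(z):=\prod_j(\mu-v_j)/(z-v_j)$. Then
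$K(\mu)=1$ and, for large $L$,
\begin{align}
    |K(z)|&\le C\frac{|z-\mu|+\delta}{\min\{\delta,\dist(z,\{v_j\})\}},\label{eq:K1}\\
    |K(z)|&\le e^{-2M}\Bigl(\frac L{4|z-\mu|}\Bigr)^{2M}
        \quad\text{if }|z-\mu|\ge L/4.\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:K2} follows from $|\mu-v_j|\le L/50$. Let
$x:=\operatorname{Re}(z-\mu)/\delta$, and let $n$ be the integer in $[-M,M]$
nearest to $x$. Since $M\le L$, replacing $v_j$ by $\mu+j\delta$ in all the
numerators, and in the denominators with $j\ne n$, costs only a bounded factor.
For $|x|\le M+\frac12$ the product formula for the sine gives
\[
    \prod_{0<|j|\le M}|j-x|\ge(M!)^2\frac{|\sin\pi x|}{\pi|x|}.
\]
Hence $\prod_{j\ne0,n}|j-x|\ge c(M!)^2/(1+|x|)$. By monotonicity the last bound
holds for all $x$, and \eqref{eq:K1} follows.
\end{proof}

In the next two lemmata we assume that
\begin{equation}\label{eq:A}
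    |V|\le AU_\si+\beta,
\end{equation}
where either $\beta=0$, or $b=\infty$ and $\beta$ is a tent supported in $[1,A]$
with integral at most $A$.

\begin{lemma}\label{lem:block}
Suppose that the data with $\mu_i\in[L/4,4L]$ are changed, that
$\vt\le L^{-3\kappa/4}$ in the notation of Lemma~\ref{lem:global}, and that
\eqref{eq:mom} holds with $M$ from \eqref{eq:par}. If $L\ge L_0(A,\si,\kappa)$,
then $|\ti V-V|\le L^{-\kappa/4}U_\si$.
\end{lemma}

\begin{proof}
Put $X:=M/(40\sqrt L)\asymp L^{\si-\eta}$. For $x\le X$ we use
Lemma~\ref{lem:local}. For $x\ge X$ we have $\beta(x)=0$ and
$L\le CL^{\kappa/4}U_\si(x)$, and we use Lemma~\ref{lem:global} with
$w=4L+AU_\si+\beta$.
\end{proof}

\begin{lemma}\label{lem:shift}
\begin{itemize}
\item[(i)] Let $V$ be regular and $h=\infty$, and let $E$ be large. Suppose that
$\ti\mu_i=\mu_i$ for $\mu_i<E$ and
$|\ti\mu_i-\mu_i|\le\mu_i^{1/2-\si-\kappa}$ for $\mu_i\ge E$. Then the $\ti\mu_i$
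are the Dirichlet eigenvalues of a regular potential $\ti V$ with
$|\ti V-V|\le CE^{-\kappa/4}U_\si$. The lower bound for $E$ is uniform over
families of potentials that are uniformly regular, uniformly bounded below as
operators, satisfy \eqref{eq:A} with the same $A$, and have a uniformly bounded
number of eigenvalues below each fixed level.
\item[(ii)] There is $\delta_0=\delta_0(\si,\kappa)>0$ with the following
property. Let $V=U_\si$, and let $h$ and $b$ be finite and large. Suppose that
$|\ti\mu_i-\mu_i|\le2\delta_0\mu_i^{1/2-\si-\kappa}$ for $\mu_i\le b^{1/\si}$ and
$\ti\mu_i=\mu_i$ otherwise. Then the $\ti\mu_i$ are the eigenvalues of an
operator $H(\ti V,h)$ with $|\ti V-U_\si|\le U_\si/2$ and
$\frac12\le\ti r_i/r_i\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $L=E,2E,4E,\dots$ in turn, we move the eigenvalues that originally lie
in $[L,2L)$. As we shall see, the weights stay within a factor $2$ of their
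original values. So at each stage the gaps in $[L/4,4L]$ are
$L^{1/2-\si+o(1)}$, the ratios of the weights there are $L^{o(1)}$, and
$D=L^{\si-1/2+o(1)}$.

For each $\mu_i$ to be moved, form the function $K_i$ of Lemma~\ref{lem:K} with
$\mu=\mu_i$. Choose its nodes among the positions that the eigenvalues will
have after this stage. Define $\ti\rho$ by
\[
    \int\frac{d(\ti\rho-\rho)(\la)}{\la-z}=R(z):=
    \sum_ir_i\Bigl(\frac1{\ti\mu_i-z}-\frac1{\mu_i-z}\Bigr)K_i(z).
\]
The $i$-th term deletes the atom at $\mu_i$ and creates one of weight
$r_iK_i(\ti\mu_i)$ at $\ti\mu_i$. By \eqref{eq:K1} and Cauchy's estimate,
$K_i(\ti\mu_i)=1+O(|\ti\mu_i-\mu_i|/\delta)$. The same term changes the weight
at a node $v$ by at most $Cr_i|\ti\mu_i-\mu_i|/|v-\mu_i|$. Summing over $i$, we
see that all weights remain positive and that $\vt\le L^{-\kappa+o(1)}$.

Integration of $gR$ over the circle $|z|=5L$ and \eqref{eq:K2} give
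\eqref{eq:mom}. Since $R=O(z^{-2})$, the boundary condition is unchanged. Now
Lemma~\ref{lem:block} applies, with $A+1$ in place of $A$. The changes of the
potential and the relative changes of the weights are summable over the
stages. The limit potential is regular by Lemma~\ref{lem:reg}(ii).

(ii) By Lemma~\ref{lem:reg}(i) and \eqref{eq:ell}, the same argument applies
uniformly in $h$ and $b$; note that $r_i(1+h^2)\le C\mu_i$. It moves the
eigenvalues above some $E_1(\si,\kappa)$ and changes the potential by at most
$U_\si/4$. As $h,b\to\infty$, the eigenvalues below $E_1$ approach the Dirichlet
eigenvalues of $U_\si$ on the half-line, so $D$ is bounded for them. We move
them with fixed weights by Lemma~\ref{lem:global}. This costs at most $U_\si/4$
if $\delta_0$ is small.
\end{proof}

\section{Attaching a well}\label{sec:well}

From now on $\La\in\fL$ is fixed, and
\[
    \kappa:=\tfrac14(\tfrac12-\theta),\qquad\epsilon(\la):=\la^{1/2-2\kappa}.
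\]
Since $\frac12-2\kappa>\theta$, by (A2) we can fix a subsequence $S\subset\La$
whose gaps near $\la$ are $\asymp\epsilon(\la)$. We take $\si:=\kappa/C_*$, where
$C_*$ is a large absolute constant.

Put $U:=U_{\si/4}$, and let $e_1<e_2<\cdots$ be the Dirichlet eigenvalues of $U$
on the half-line. As $\si\to0$, we have $e_n\to1+\pi^2n^2$, while
$e_n\ge cn^{4/3}$ because $U\ge x^4$. So we may assume that
\begin{equation}\label{eq:num}
    e_1<12,\qquad\frac{e_1}{e_2}<0.3,\qquad\sum_{n\ge3}\frac{e_1}{e_n}<0.45.
\end{equation}
Let $\delta_0$ be the constant of Lemma~\ref{lem:shift}(ii) for the pair
$(\si/4,\si/4)$. The next lemma reserves excited levels for a well with ground
state $\nu$. It is proved in Appendix~\ref{sec:smooth-app}.

\begin{lemma}\label{lem:count}
There are $\nu_0>0$ and pairwise distinct points $\nu^{(n)}\in\La\setminus S$,
indexed by $\nu\in\La\cap[\nu_0,\infty)$ and $n\ge2$, such that
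\[
    0\le\nu^{(n)}-se_n\le\delta_0\,s\,e_n^{1/2-\si/2},\qquad s:=\nu/e_1.
\]
\end{lemma}

We put $\nu^{(1)}:=\nu$. A continuous potential $V$ on a half-line $[x_0,\infty)$
is called \emph{admissible} if it is regular and $V(x)\asymp x^{1/\si}$ as
$x\to\infty$. Its Dirichlet spectrum is denoted by $\Sigma(V)$.

\begin{lemma}\label{lem:well}
Let $V$ be admissible on $[0,\infty)$ with $\Sigma(V)\subset\La$. Let
$\nu\in\La$, $\nu\ge\nu_0$, and suppose that no $\nu^{(n)}$, $n\ge1$, belongs to
$\Sigma(V)$. Then for every $\varepsilon>0$ there are $b\ge1$ and an admissible
potential $\widehat V$ on $[-b,\infty)$ such that
\begin{itemize}
\item[(i)] $|\widehat V-V|\le\varepsilon U_\si$ on $[0,\infty)$;
\item[(ii)] $\widehat V\ge\min\{\nu/24,V(0)\}-1$ on $[-b,0]$, and
$\widehat V(-b)\ge\nu$;
\item[(iii)] $\Sigma(\widehat V)\subset\Sigma(V)\cup S\cup\{\nu^{(n)}\mid n\ge1\}$,
and $\Sigma(\widehat V)$ contains $\nu$ and all points of $\Sigma(V)$ below $\nu$.
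\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is small. Large parameters
$E_0,E,\al,b,E'$ and a small parameter $\tau$ will be chosen in this order. Let
$P=\{p_i\}$ be the spectrum of $H(V,0)$, and let $m_+(z)=\sum r_i/(p_i-z)$ be its
Weyl function. The zeros of $m_+$ form $\Sigma(V)$.

\smallskip
\emph{Step 1: the new well.}
Consider the operator $H(sU(\sqrt s\,\cdot),\al)$ on $(0,b)$, where $s=\nu/e_1$,
and denote its eigenvalues by $q_n^0$. They decrease strictly in $b$, so we can
choose $b$ such that none of them lies in $P$. For fixed $n$ we have
$q_n^0\to se_n$ as $\al,b\to\infty$. Define numbers $q_n$ as follows.
\begin{itemize}
\item If $q_n^0\le E_0$, put $q_n:=\nu^{(n)}$.
\item If $E_0<q^0_n\le\al^2$, take the point $p\in P$ nearest to $q_n^0$, and let
$q_n$ be the point of $S$ nearest to $p$. We call $p$ the \emph{companion} of
$q_n$.
\item If $q_n^0>\al^2$, put $q_n:=q_n^0$.
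\end{itemize}
The gaps of $P$ are $\la^{1/2-\si+o(1)}$. Hence, after scaling,
Lemma~\ref{lem:shift}(ii) applies when $E_0$, $\al$ and $b$ are large. It gives
a potential $V_-$ on $[0,b]$ with
\[
    \tfrac12sU(\sqrt s\,\cdot)\le V_-\le\tfrac32sU(\sqrt s\,\cdot)
\]
such that $H(V_-,\al)$ has the spectrum $Q:=\{q_n\}$. Let
$m_-(z)=\sum_{q\in Q}r_q/(q-z)$ be its Weyl function. By
Lemma~\ref{lem:reg}(i) and \eqref{eq:ell} (and \eqref{eq:ode} for the first few
weights),
\begin{equation}\label{eq:left}
\begin{gathered}
    q_{n+1}-q_n\ge cq_n^{1/2-\si/4},\qquad r_q\le C\min\{1,q/\al^2\},\\
    r_{q_n}\ge cq_n^{-\si/4}\quad\text{if }q_n^0>\al^2,
\end{gathered}
\end{equation}
with constants independent of $\al$ and $b$.

On $[-b,\infty)$ consider the \emph{coupled operator} with the potential
$V_-(-x)$ for $x<0$ and $V(x)$ for $x>0$, the jump condition
$y'(+0)-y'(-0)=\al y(0)$, and the Dirichlet condition at $-b$. Matching the
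Cauchy data at $0$, we see that its eigenvalues are the zeros of
$F:=m_++m_-$ together with the common poles of $m_+$ and $m_-$.

Choose $E>\nu$ midway between neighbouring points of $P$ and $\Sigma(V)$.
The set $Q\cap(-\infty,E)$ lies in the finite set $\La\cap(-\infty,E)$. It is
disjoint from $\Sigma(V)$, since the distance between $P$ and $\Sigma(V)$ near
$\la$ is much larger than $\epsilon(\la)$. By \eqref{eq:left}, $m_-\to0$ away from
$Q$ as $\al\to\infty$. Rouch\'e's theorem now gives the following.
\begin{itemize}
\item[$(*)$] As $\al,b\to\infty$, the eigenvalues of the coupled operator below
$E$ approach the points of $\Sigma(V)\cup Q$ below $E$, one eigenvalue to each
point.
\end{itemize}

\smallskip
\emph{Step 2: the half-inverse problem.}
We shall keep $V_-$ and $\al$, and change $V$ by at most $CE^{-\kappa/4}U_\si$, so
that the eigenvalues below $E$ stay fixed and the others move into $S$.

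We write $A\lessapprox B$ if $A\le\la^{C\si}B$ with an absolute constant $C$. Here
$\la\ge E_0/2$ is the size of the points concerned, and constants depending on
$V$ and $\nu$ are absorbed by the choice of $E_0$. Finitely many constants $C$
occur, and $C_*$ is chosen so that $C\si<\kappa/2$ for all of them. In
particular, a quantity $\lessapprox\epsilon(\la)$ is negligible compared with a
quantity $\gtrapprox\sqrt\la$. All estimates are uniform in large $\al$ and $b$.
By regularity and \eqref{eq:left},
\begin{itemize}
\item[$(**)$] the poles at distance $\gtrapprox\sqrt\la$ from $z$ contribute
$\lessapprox\la^{-1/2}$ to $F(z)$.
\end{itemize}

Put $G:=-1/F$. This Herglotz function has poles at the zeros $\mu$ of $F$, with
weights $a_\mu=1/F'(\mu)$. Keeping $m_-$ amounts to linear conditions on $G$ and
$G'$ at the points of $Q$. For every pole $t$ of $F$ with weight $r$ we have
$a_\mu\le(\mu-t)^2/r$; in particular, $a_\mu\lessapprox\la$.

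Call a zero $\mu\in(p_i,p_{i+1})$ \emph{auxiliary} if $\mu\ge E_0/2$ and
$[p_{i-1},p_{i+2}]$ does not meet $Q$. By $(**)$, an auxiliary zero is at
distance $\gtrapprox\sqrt\la$ from all poles of $F$, and hence from all other
zeros, and $a_\mu\gtrapprox\la$. Every interval of length $\la^{1/2-\si+\eta/2}$
near $\la$ contains at least ten auxiliary zeros.

Call $\mu$ \emph{resonant} if it lies between a point $q\in Q$ and its
companion. To each zero $\mu>E$ we assign a target $\ti\mu>E$. For resonant
$\mu$ we put $\ti\mu:=q$. The other targets are distinct points of $S\setminus Q$
with $|\ti\mu-\mu|\le C\epsilon(\mu)$; they exist since each gap of $P$ contains
at most two zeros. We claim that, with $q$ the point of $Q$ nearest to $\mu$,
\begin{equation}\label{eq:key}
    a_\mu|\ti\mu-\mu|\max\Bigl\{1,\frac\la{(\mu-q)^2}\Bigr\}
        \lessapprox\la\,\epsilon(\la).
\end{equation}
If $q$ has no companion or coincides with it, then the weight of $F$ at $q$ is
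$\gtrapprox1$, and \eqref{eq:key} follows from $a_\mu\lessapprox(\mu-q)^2$. Suppose
that $q$ has a companion $p\ne q$, of weight $r$. If $\mu$ is not resonant, the
terms of $F(\mu)$ coming from $p$ and $q$ have the same sign. Then $(**)$ gives
$|\mu-p|\gtrapprox\sqrt\la$, and so $|\mu-q|\gtrapprox\sqrt\la$. If $\mu$ is resonant,
$(**)$ and $F(\mu)=0$ give $r_q/|\mu-q|\ge r/(2|p-q|)$, whence
\[
    \frac{a_\mu}{|\mu-q|}\le\frac{|\mu-q|}{r_q}\lessapprox\epsilon(\la).
\]
This proves \eqref{eq:key}.

Next choose points $\xi_i\in(p_i,p_{i+1})$, and $\xi_0$ to the left of
$P\cup\La$. For $p_i\ge E_0/2$ we take $\xi_i$ at distance $\gtrapprox\sqrt\la$ from
all zeros and poles of $F$. The other $\xi_i$ are fixed points outside $\La$. Let
\[
    \mathcal R_i:=\{\xi_{i-1}\le\operatorname{Re}z\le\xi_i,\
        |\operatorname{Im}z|\le(1+|p_i|)^{1/2}\}.
\]

We treat the zeros originally lying in $[L,2L)$ for $L=E,2E,4E,\dots$ in turn,
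and $G$, $F$, $m_+$, $a_\mu$ now denote the current objects. An auxiliary zero
keeps its name after being moved. The estimates below show inductively that the
following holds at every stage.
\begin{itemize}
\item The weights of the auxiliary zeros and the weights $r_i$ stay within a
factor $2$ of their original values.
\item The weights of the other untreated zeros do not change.
\item The displacement of $p_i$ is negligible compared with its distance from
$\partial\mathcal R_i$.
\end{itemize}
Thus \eqref{eq:key} persists for untreated zeros. Also
$|F|\lessapprox\la^{-1/2}$ on $\partial\mathcal R_i$, and $F$ is bounded on the
boundaries of the finitely many rectangles below $E_0/2$.

Fix a zero $\mu$ of the current stage. Among the positions that the auxiliary
zeros other than $\mu$ will have after this stage, choose distinct points:
nodes $v_j$ as in Lemma~\ref{lem:K}, and for each $q\in Q$ with $q\ge E_0$ two
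points $u_q,u_q'$ within distance $d_q:=q^{1/2-\si+\eta/2}$ of $q$. Put
\begin{gather*}
    B(z):=\prod_{q<E_0}(z-q)^2\prod_{q\ge E_0}\frac{(z-q)^2}{(z-u_q)(z-u_q')},\\
    R_\mu(z):=a_\mu\Bigl(\frac1{\ti\mu-z}-\frac1{\mu-z}\Bigr)K(z)\frac{B(z)}{B(\mu)}.
\end{gather*}
Let $R$ be the sum of the $R_\mu$ over the stage, and let $\ti G:=G+R$.

By \eqref{eq:left}, the sum of $d_q/|z-q|$ over all $q\ge E_0$ except the one
nearest to $z$ is bounded. So the second product in $B$ is comparable to its
factor with the nearest $q$. The first product has fixed degree, and its effect
is absorbed by taking $E$ large. Thus \eqref{eq:key} and \eqref{eq:K1} give
\[
    |R_\mu(z)|\lessapprox\frac{\epsilon(L)\sqrt L}{|z-\mu|}
\]
for $L/4\le|z|\le5L$, if $z$ is at distance $\gtrapprox\sqrt L$ from $\mu$ and the
chosen points. Summing over $\mu$ and using \eqref{eq:K2}, we obtain at points
that are at distance $\gtrapprox\sqrt\la$ from all these poles
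\begin{equation}\label{eq:R}
\begin{aligned}
    |R(z)|&\lessapprox\epsilon(L)&&\text{if }L/4\le|z|\le5L,\\
    |R(z)|&\le e^{-3M/2}(1+|z|/L)^{-20}&&\text{if }\dist(z,[L,2L])\ge L/4.
\end{aligned}
\end{equation}

We now check positivity. The term $R_\mu$ deletes the pole at $\mu$ and creates
the weight $a_\mu K(\ti\mu)B(\ti\mu)/B(\mu)$ at $\ti\mu$. This weight is zero for
resonant $\mu$. Otherwise it is positive, because the zeros of $B$ are double and
no chosen point separates $\mu$ from $\ti\mu$. For auxiliary $\mu$, the
logarithmic derivative of $KB$ between $\mu$ and $\ti\mu$ is
$\lessapprox L^{-1/2}$, so the relative change of the weight is
$\lessapprox\epsilon(L)/\sqrt L$. All the other poles of $R_\mu$ are at auxiliary
zeros. Integrating the above bounds over small circles, we see that they change
the weights there by relative amounts $\lessapprox\epsilon(L)/\sqrt L$ in
$[L/4,4L]$, and by amounts exponentially small in $M$ elsewhere. By
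\eqref{eq:R}, $R$ is the sum of its principal parts. Hence $\ti G$ is a Herglotz
function.

Each $R_\mu$ has double zeros on $Q$, with one exception: for resonant $\mu$ we
have $R_\mu(q)=0$ and $R'_\mu(q)<0$ at $q=\ti\mu$. So $\ti F:=-1/\ti G$ has poles at
all points of $Q$. Their weights are the same as for $F$, except that they
increase at the targets of resonant zeros. Therefore $\ti m_+:=\ti F-m_-$ is a
Herglotz function. The only new common poles of $\ti m_+$ and $m_-$ are the
resonant targets, and
\[
    \ti m_+-m_+=\frac{F^2R}{1-FR}.
\]

By \eqref{eq:R}, $|FR|<\frac12$ on every $\partial\mathcal R_i$ and on
$(-\infty,\xi_0]$. Apply the argument principle to $\ti G/G=1-FR$. It shows that
$\ti G$ has as many zeros in $\mathcal R_i$ as $G$, or one fewer if a resonant
pole has been deleted there. In either case $\ti m_+$ has exactly one pole
$\ti p_i$ in $\mathcal R_i$, and it has no other poles. Let $\ti r_i$ be the
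weights. Integrating $\ti m_+-m_+$ and $(z-p_i)(\ti m_+-m_+)$ over
$\partial\mathcal R_i$, we get
\[
    |\ti r_i/r_i-1|\lessapprox\epsilon(L)/\sqrt L,\qquad
    |\ti p_i-p_i|\lessapprox\epsilon(L)\qquad\text{for }p_i\in[L/4,4L].
\]
For $p_i\notin[L/2,3L]$ both quantities are at most $e^{-M}(1+|p_i|/L)^{-15}$.
Each point is thus affected appreciably by a bounded number of stages, and the
inductive assertions follow.

It remains to pass to the potential. Choose division points $\xi'\in[L/4,L/2]$
and $\xi''\in[3L,4L]$, and first change the data lying between them. For this
change $\vt\le L^{-\kappa}$. Integration over the boundary of the rectangle
$[\xi',\xi'']\times[-L,L]$ and \eqref{eq:R} give \eqref{eq:mom}. So
Lemma~\ref{lem:block} applies. Then change the remaining data one by one, using
Lemma~\ref{lem:global}; the total cost is at most $e^{-M/3}U_\si$. Since
$\ti m_+-m_+=O(|z|^{-2})$ on the imaginary axis, we have
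$\sum(\ti r_i-r_i)=0$, and the final boundary condition is again $h=0$. Thus
$\ti m_+$ is the Neumann Weyl function of a potential that differs from the
previous one by at most $2L^{-\kappa/4}U_\si$.

In the limit over all stages we obtain a potential $V_+$ with
$|V_+-V|\le CE^{-\kappa/4}U_\si$, regular by Lemma~\ref{lem:reg}(ii). We fix $E$ so
that this bound is at most $\varepsilon U_\si/4$. The operator obtained by
coupling $V_-$ and $V_+$ has the same eigenvalues below $E$ as before, and all
its other eigenvalues lie in $S$.

\smallskip
\emph{Step 3: removal of the jump and final corrections.}
Define a continuous potential $V_\tau$ on $[-b,\infty)$ as follows. It equals
$V_-(-x)$ for $x\le-\tau$ and $V_+(x)$ for $x\ge0$. On $[-\tau,0]$ it is the linear
interpolant plus the tent $\beta$ with integral $\al$. As $\tau\to0$, the Dirichlet
operator with potential $V_\tau$ tends to the coupled operator in the norm
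resolvent sense.

The integral $\int_{-b}^0|V_\tau|$ is bounded in $\tau$. So for large $\la$ the
quantity $\chi^2+\chi'^2/\la$ changes by a bounded factor on $[-b,0]$, and $V_\tau$
is regular uniformly in $\tau$. With the origin moved to $-b$, it satisfies
\eqref{eq:A} with $A$ independent of $\tau$. By Lemma~\ref{lem:shift}(i), we can
therefore move all eigenvalues above some $E'\notin\La$ into $S$, with $E'$
independent of $\tau$. For large $E'$ this changes the potential by at most
$\varepsilon U_\si(x_+)/4$.

The absolute value of the resulting potential is bounded by the tame function
\[
    w(x):=A_1+A_2x_+^{1/\si}+2s(\sqrt s\,x_-)^{4/\si}+\beta(x),
\]
where $A_1\ge E$ and $A_2$ do not depend on $\al$, $b$, $E'$, $\tau$. By
Lemma~\ref{lem:global} and $(*)$, we move the eigenvalues below $E$ onto the
corresponding points of $\Sigma(V)\cup Q$. For small $\tau$ the other eigenvalues
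are close to distinct points of $S$ above $E$, so $D$ is bounded independently
of $\al$ and $b$. The cost is thus an arbitrarily small multiple of $w$ if $\al$
and $b$ are large and $\tau$ is small.

Finally, we move the eigenvalues in $(E,E')$ back to their limits as
$\tau\to0$, which lie in $S$. Here we use Lemma~\ref{lem:global} with $2w+E'$, and
$\vt\to0$ as $\tau\to0$.

Let $\widehat V$ be the resulting potential. Properties (i) and (iii) hold by
construction. On $[-b,0]$ the last two corrections are bounded by a small
constant plus small multiples of $s(\sqrt s\,x_-)^{4/\si}$ and $\beta$. Since
$V_-\ge\frac12sU(\sqrt s\,\cdot)$ and $s>\nu/12$, this gives (ii) for large $b$.
The potential $\widehat V$ is admissible by (i) and Lemma~\ref{lem:reg}(ii).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:zeta}}\label{sec:proof}

We first construct the potential from which the induction starts.

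\begin{lemma}\label{lem:start}
There are $E\ge\nu_0$ and an admissible potential $V_0$ on $[0,\infty)$ such that
$V_0/U_\si\to1$ at infinity and $\Sigma(V_0)$ is the union of
$\La\cap(-\infty,E)$ and a subset of $S$.
\end{lemma}

\begin{proof}
The relation $V/U_\si\to1$ is preserved by the changes in Theorem~\ref{thm:GL}.
Indeed, each of them is a succession of deletions and insertions of one atom.
For these $\ti V=V-2(\log g)''$, with $g=\int_x^\infty\vf^2$ and
$g=1+r\int_0^x\vf^2$ respectively. Comparison in the Riccati equation gives
$\vf'/\vf\sim\mp\sqrt{U_\si}$. Hence $g''/g'$ and, by l'H\^opital's rule, $g'/g$ are
both equivalent to $\mp2\sqrt{U_\si}$, so that
\[
    (\log g)''=\frac{g'}g\Bigl(\frac{g''}{g'}-\frac{g'}g\Bigr)=o(U_\si).
\]

Now apply Lemma~\ref{lem:shift}(i) to $U_\si$, moving each eigenvalue above a
large $E$ to the next point of $S$. The quotients $V/U_\si$ converge uniformly
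over the stages, so the limit quotient also tends to $1$. Then replace the
eigenvalues below $E$ by the points of $\La\cap(-\infty,E)$. Regularity is
preserved by Lemma~\ref{lem:reg}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x_0:=0$. Suppose that an admissible potential $V_j$ on $[x_j,\infty)$ with
$\Sigma(V_j)\subset\La$ has been constructed. By regularity and (A2),
$\Sigma(V_j)\ne\La$. Let $\nu_{j+1}$ be the least point of
$\La\setminus\Sigma(V_j)$; then $\nu_{j+1}\ge\nu_0$. By induction, every point of
$\Sigma(V_j)$ above $\nu_{j+1}$ either lies in $S$ or has the form $\nu_i^{(n)}$
with $1\le i\le j$ and $n\ge2$. So, by Lemma~\ref{lem:count}, none of the points
$\nu_{j+1}^{(n)}$ belongs to $\Sigma(V_j)$.

Lemma~\ref{lem:well}, applied after a translation, gives $x_{j+1}\le x_j-1$ and an
admissible potential $V_{j+1}$ on $[x_{j+1},\infty)$ such that
\begin{gather*}
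    |V_{j+1}(x)-V_j(x)|\le2^{-j-2}U_\si(x_+)\quad\text{for }x\ge x_j,\\
    V_{j+1}\ge\min\{\nu_{j+1}/24,V_j(x_j)\}-1\quad\text{on }[x_{j+1},x_j],
\end{gather*}
and $V_{j+1}(x_{j+1})\ge\nu_{j+1}$. The set $\Sigma(V_{j+1})\subset\La$ contains all
points of $\La$ up to and including $\nu_{j+1}$. In particular, the $\nu_j$,
$j\ge1$, increase strictly and tend to infinity.

The potentials $V_j$ converge locally uniformly on $\bR$ to a continuous
function $V$. On $[0,\infty)$ they are all at least $V_0-U_\si/2$. On
$[x_{i+1},x_i]$ with $i\ge1$, those that are defined are at least $\nu_i/24-2$.
Thus $V$ and all the $V_j$ have a common confining minorant.

It follows that, for each $n$, the $n$-th Dirichlet eigenvalue of $V_j$ converges
to the $n$-th eigenvalue of $-d^2/dx^2+V$. Indeed, one inequality follows from
the min-max principle with compactly supported test functions. The other
follows from Fatou's lemma, since the common minorant makes the first $n$
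eigenfunctions, extended by zero, precompact in $L_2(\bR)$. For large $j$ the
$n$-th eigenvalue of $V_j$ equals $\la_n$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By the Riemann--von Mangoldt formula~\cite[Ch.~9]{Ti}, the counting function of
$(\gamma_n)$ is
\[
    \frac\la{2\pi}\log\frac\la{2\pi e}+O(\log\la).
\]
The same formula holds for any sequence within bounded distance of
$(\gamma_n)$, and it implies (A1) and (A2). So every strictly increasing sequence
of this kind belongs to $\fL$, and Theorem~\ref{thm:main} gives (ii).

Since the eigenvalues of a confining potential are simple, it also follows that
$(\gamma_n)$ is a sequence of eigenvalues if and only if it is strictly
increasing. A zero $z$ off the critical line has the same ordinate as the zero
$1-\bar z$. Hence the $\gamma_n$ are distinct exactly when all zeros are simple
and lie on the critical line, which proves (i).
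\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:count}}\label{sec:app}\label{sec:smooth-app}

Put $t_n:=e_n/e_1$, $\omega_0:=\frac12+\frac\si4$ and $\omega:=\frac12+\frac\si2$.
By Lemma~\ref{lem:reg}(i) and \eqref{eq:ell},
$t_{n+1}/t_n-1\asymp t_n^{-\omega_0}$. For a small $d\le\delta_0$ set
\[
    d_2:=d\,e_2^{-\omega},\qquad d_n:=\tfrac13d\,e_n^{-\omega}\quad(n\ge3),\qquad
    I(\nu,n):=[\nu t_n,\nu t_n(1+d_n)].
\]
We fix $d$ so that the intervals belonging to the same $\nu$ are disjoint. It
suffices to choose distinct points $\nu^{(n)}\in I(\nu,n)\cap(\La\setminus S)$,
and we do this in the order of increasing $\nu$.

Fix $(\nu,n)$, and write $\la:=\nu t_n$ and $I:=I(\nu,n)$. Call a pair $(\nu',m)$
with $\nu_0\le\nu'<\nu$ \emph{competing} if $I(\nu',m)$ meets $I$; then $m\ge n$.
We must show that $I$ contains more points of $\La\setminus S$ than there are
competing pairs.

By (A1) and Potter's bounds~\cite[Thm.~1.5.6]{BGT}, for large $\nu_0$ we have
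\begin{equation}\label{eq:potter}
    N(tx)\ge\tfrac12t^{0.9}N(x)\qquad(t\ge1,\ x\ge\nu_0).
\end{equation}
Each $\nu'$ occurs in at most $2+Cd_n(\la/\nu')^{\omega_0}$ competing pairs. Summing
over dyadic ranges with the help of \eqref{eq:potter}, we see that the number of
competing pairs with $\nu'\le x$ is at most
\begin{equation}\label{eq:comp}
    CN(x)\bigl(1+d_n(\la/x)^{\omega_0}\bigr).
\end{equation}
The length of $I$ is at least $c\la^{1-\omega}\ge\epsilon(\la)$. By (A2), $I$ contains
at least $cd_nN(\la)$ points of $\La$. Those lying in $S$ form a fraction
$O(\la/(\epsilon(\la)N(\la)))=o(1)$ of them.

Taking $x=\nu$ in \eqref{eq:comp}, we find at most $CN(\nu)$ competing pairs. On
the other hand, $d_nN(\la)\ge c\,t_n^{0.9-\omega}N(\nu)$. This settles all
$n\ge n_1$, where $n_1$ does not depend on $\nu$.

Now fix $n<n_1$ and let $\nu\to\infty$. By (A1), $I$ contains $(1+o(1))Z$ points of
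$\La\setminus S$, where $Z:=((1+d_n)^a-1)N(\la)$. For fixed $m>n$, a competing
$\nu'$ lies between $\la/(t_m(1+d_m))$ and $\la(1+d_n)/t_m$. The number of such
points is at most
\[
    t_m^{-a}\bigl((1+d_n)^a-(1+d_m)^{-a}+o(1)\bigr)N(\la)
        \le\frac{1+d_m/d_n+o(1)}{t_m}\,Z.
\]
For $m=n$ the condition $\nu'<\nu$ gives the bound $(1+o(1))Z/t_n$. By
\eqref{eq:num},
\[
    \frac1{t_n}+\sum_{m>n}\frac{1+d_m/d_n}{t_m}<0.9,
\]
since the left-hand side is less than $0.3+\frac43\cdot0.45$ for $n=2$ and less
than $2\cdot0.45$ for $n\ge3$.

Finally, the competing pairs with $m>m_1$ have $\nu'\le2\la/t_{m_1}$. By
\eqref{eq:potter} and \eqref{eq:comp}, their number is at most
$Ct_{m_1}^{\omega_0-0.9}N(\la)$, which is less than $Z/20$ for a large fixed $m_1$.
So a free point exists for every $n<n_1$ once $\nu_0$ is large enough. \qed

\begin{thebibliography}{99}

\bibitem{BK} J.~Behrndt and A.~Khrabustovskyi, \emph{Singular Schr\"odinger
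operators with prescribed spectral properties}, J. Funct. Anal. \textbf{282}
(2022); arXiv:2106.07184.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{CMT} D.~Cassettari, G.~Mussardo and A.~Trombettoni, \emph{Holographic
realization of the prime number quantum potential}, PNAS Nexus \textbf{2}
(2023); arXiv:2202.03446.

\bibitem{CKK} D.~Chelkak, P.~Kargaev and E.~Korotyaev, \emph{Inverse problem for
harmonic oscillator perturbed by potential, characterization}, Comm. Math. Phys.
\textbf{249} (2004), 133--196.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de laplaciens dont une
partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20}
(1987), 599--615.

\bibitem{GS} F.~Gesztesy and B.~Simon, \emph{Connectedness of the isospectral
manifold for one-dimensional half-line Schr\"odinger operators}, J. Stat. Phys.
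\textbf{116} (2004), 361--365.

\bibitem{GT} F.~Gesztesy and G.~Teschl, \emph{On the double commutation method},
Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

\bibitem{HKP} R.~Hempel, T.~Kriecherbauer and P.~Plankensteiner, \emph{Discrete
and Cantor spectrum for Neumann Laplacians of combs}, Math. Nachr. \textbf{188}
(1997), 141--168.

\bibitem{HSS} R.~Hempel, L.~Seco and B.~Simon, \emph{The essential spectrum of
Neumann Laplacians on some bounded singular domains}, J. Funct. Anal.
\textbf{102} (1991), 448--483.

\bibitem{HL} H.~Hochstadt and B.~Lieberman, \emph{An inverse Sturm--Liouville
problem with mixed given data}, SIAM J. Appl. Math. \textbf{34} (1978), 676--680.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Half-inverse spectral
problems for Sturm--Liouville operators with singular potentials}, Inverse
Problems \textbf{20} (2004), 1423--1444.

\bibitem{La} J.~C.~Lagarias, \emph{The Schr\"odinger operator with Morse potential
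on the right half-line}, Commun. Number Theory Phys. \textbf{3} (2009), 323--361.

\bibitem{Lb} B.~M.~Levitan, \emph{Inverse Sturm--Liouville Problems}, VNU Science
Press, Utrecht, 1987.

\bibitem{Le} B.~M.~Levitan, \emph{Sturm--Liouville operators on the whole line,
with the same discrete spectrum}, Math. USSR-Sb. \textbf{60} (1988), 77--106.

\bibitem{Ma} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications},
Birkh\"auser, Basel, 1986.

\bibitem{MT} H.~P.~McKean and E.~Trubowitz, \emph{The spectral class of the
quantum-mechanical harmonic oscillator}, Comm. Math. Phys. \textbf{82} (1982),
471--495.

\bibitem{Mu} G.~Mussardo, \emph{The quantum mechanical potential for the prime
numbers}, arXiv:cond-mat/9712010.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, \emph{Singularity and
decay estimates in superlinear problems via Liouville-type theorems, I}, Duke
Math. J. \textbf{139} (2007), 555--579.

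\bibitem{RGC} A.~Ramani, B.~Grammaticos and E.~Caurier, \emph{Fractal potentials
from energy levels}, Phys. Rev. E \textbf{51} (1995), 6323--6326.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., Oxford University Press, 1986.

\bibitem{WS} H.~Wu and D.~W.~L.~Sprung, \emph{Riemann zeros and a fractal
potential}, Phys. Rev. E \textbf{48} (1993), 2595--2598.

\end{thebibliography}

\end{document}
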